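\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ei}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\Hone}{\mathcal H^1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dv}{\mathfrak d}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}

\title[The grain boundary energy of sticky discs]{The exact grain boundary energy in the $\Gamma$-limit of the Heitmann--Radin sticky disc model}
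\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of the sticky disc energy, in the perimeter regime, for arbitrary polycrystals. The energy density of the interface between two commensurate grains was known only through an asymptotic cell problem. We prove that it is the gauge of an explicit convex polygon, determined by finitely many touching pairs of the two lattices.

We deduce which pairs of grains gain energy by touching, and that a boundary between differently oriented grains costs at least $4/\sqrt7$ per unit length; this constant is optimal. As a functional of the orientation alone, the $\Gamma$-limit is an explicit surface integral when adjacent grains have prime or infinite coincidence index. We show that in general it is not a surface integral.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
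In the sticky disc model, $n$ discs of unit diameter are placed in the plane without overlaps, and the energy $E$ is minus the number of tangencies. The minimal energy was found by Harborth \cite{Ha}. Heitmann and Radin \cite{HR} showed that the centres of a minimizer lie on a triangular lattice, and Au Yeung, Friesecke and Schmidt \cite{AFS} showed that rescaled minimizers converge to a regular hexagon.

De Luca, Novaga and Ponsiglione \cite{DNP} considered all configurations with $E+3n=O(\sqrt n)$. They proved that these converge to polycrystals, and that on single crystals the $\Gamma$-limit is a crystalline perimeter. For a grain boundary they obtained two bounds: its energy per unit length is at least $\frac12$, and at most the sum $N$ of the energies of the two free surfaces.

Friedrich, Kreutz and Schmidt \cite{FKS} then proved $\Gamma$-convergence for all polycrystals, describing each grain by its orientation and by a microscopic translation. Their limit is a surface integral whose density $\sigma$ is a limit of minimum problems over all packings in larger and larger squares. They showed that $\frac12N\le\sigma\le N$, and that $\sigma=N$ for generic pairs of lattices, in particular for incommensurate ones. The value of $\sigma$ in the remaining cases was left open. Kreutz and Ziereis have since carried this theory over to a class of rigid interactions for which the two free surface energies always add up \cite{KZ1}, and to an ionic model, where exceptional pairs of lattices occur again \cite{KZ2}.

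In this paper we determine $\sigma$ for every pair of lattices and every direction. Two commensurate lattices have a common lattice of translations $\Lambda$, of finite index $\Sigma$; this is the coincidence site lattice of crystallography \cite{Ra}. Modulo $\Lambda$ there are finitely many places where the two lattices touch. To a periodic sequence of such places, with period $\lambda\in\Lambda$, we attach a weight $W$ by counting the lattice rows which separate consecutive places. Our main result, Theorem \ref{main}, states that $\{\sigma\le1\}$ is the convex hull of $\{N\le1\}$ and of an explicit finite set of points $\lambda/W$. No limit and no optimization over packings remains in the formula.

Several consequences follow. One has $\sigma\ne N$ exactly when the lattices are commensurate and have at least one touching pair, and the largest saving per unit length is then $\Sigma^{-1/2+o(1)}$. For grains of different orientation,
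\[
\sigma\ge\tfrac23N\qquad\text{and}\qquad\sigma\ge\tfrac4{\sqrt7}=1.51\ldots\quad\text{on unit vectors},
\]
and both bounds are attained when $\Sigma=7$ (Theorem \ref{bounds}). We also settle whether the $\Gamma$-limit is local in the variables of \cite{DNP}, which do not include the translations. If adjacent grains have prime or infinite index, one choice of translations is optimal for all interfaces at once, and the limit is an explicit surface integral (Corollary \ref{local}). For a misorientation of index $1093^2$ this fails, and the limit is not a surface integral (Theorem \ref{nonlocal}). We do not classify the composite indices for which locality holds.

The proof starts from the cell formula of \cite{FKS}. For the lower bound we first discard the particles which belong to neither grain. This reduction is due to \cite[Lemma 5.1]{FKS}, and we give a short proof of it by planarity. The main difficulty is the upper bound, because the weights $W$ treat the surfaces of the two grains independently and ignore possible overlaps between them. We show that overlaps can be removed at no cost. After erasing loops and deleting particles with at most three bonds, Euler's formula forces all faces to be convex, and this in turn forces the discs to be disjoint. Counting angles with Euler's formula is a classical tool for this model \cite{Ha,DF}. The description of the large scale metric of a periodic graph by its normalized cycles is also classical; see for instance \cite{Fr}.

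\section{Description of the problem}

\subsection{The energy functionals}
We identify $\R^2$ with $\C$. An \emph{$\ep$-packing} is a set whose points have mutual distances at least $\ep$. A \emph{bond} is a segment joining two of its points at distance $\ep$, and $\deg x$ is the number of bonds at $x$. If $\mu=\sum_{x\in X}\delta_x$ for a finite $\ep$-packing $X$, we set
\begin{equation}\label{energy}
\F_\ep(\mu):=\frac\ep2\sum_{x\in X}(6-\deg x),
\end{equation}
and $\F_\ep:=+\infty$ on all other measures. This is the functional $\ep(\mathcal E_\ep(\mu)+3\mu(\R^2))$ of \cite{DNP}.

A \emph{packing} is a $1$-packing, and for a packing $X$ we write
\[
D(X,Q):=\frac12\sum_{x\in X\cap Q}(6-\deg x).
\]
The bonds of a packing do not cross, they meet at angles of at least $\frac\pi3$, and each point has distance at least $\frac{\sqrt3}2$ from the bonds which do not contain it.

\subsection{Lattices and grain orientations}
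Let $\omega:=e^{i\pi/3}$ and $\Ei:=\Z[\omega]$. By a \emph{lattice} we mean a set $A=e^{i\theta}\Ei+\tau$; its \emph{orientation} is $\theta\in\R/\frac\pi3\Z$. We write $\vec A:=e^{i\theta}\Ei$, and $U_A$ for the set of the six unit vectors of $\vec A$. The lines containing a bond of $A$ are its \emph{rows}. They form three families $\{x:h(x-\tau)\in\Z\}$, where the three \emph{row forms} $h$ are linear and determined up to sign. We set
\[
\|t\|_A:=\frac12\sum_h|h(t)|,\qquad\varphi_\theta(\nu):=\|i\nu\|_A .
\]
The norm $\|\cdot\|_A$ has unit ball $\conv U_A$ and is integer valued on $\vec A$. The function $\varphi_\theta$ is the density of the crystalline perimeter $\Per_{\varphi_\theta}$ of \cite{DNP}, where angles are shifted by $\frac\pi2$.

A \emph{polycrystal} $(\Omega,\theta)$ is a set $\Omega$ of finite measure, partitioned into at most countably many grains $\Omega_j$ with $\sum_j\Per(\Omega_j)<\infty$, together with a function $\theta$ which takes distinct constant values $\theta_j\in\R/\frac\pi3\Z$ on the grains. Given $\mu_\ep$ with finite energy, let $\Omega_\ep$ be the union of the triangles formed by three bonds. On each of them let $\theta_\ep$ be the direction of the sides modulo $\frac\pi3$. We write $\mu_\ep\to(\Omega,\theta)$ if
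\[
\tfrac{\sqrt3}2\ep^2\mu_\ep\weakstar\chi_\Omega\ud x\qquad\text{and}\qquad e^{6i\theta_\ep}\chi_{\Omega_\ep}\to e^{6i\theta}\chi_\Omega\quad\text{in }L^1_{\rm loc}.
\]
For sequences of bounded energy this is the convergence of \cite[Theorem 2.1]{DNP}, with angles read modulo $\frac\pi3$.

\subsection{Surface energy and the cell formula}
Let $\mathcal Z$ be the compact space of all lattices, with the vacuum $\emptyset$ added as an isolated point, embedded in a Euclidean space. Let $PC$ be the set of piecewise constant $SBV$ functions $u:\R^2\to\mathcal Z$ with $|\{u\neq\emptyset\}|+\Hone(J_u)<\infty$; see \cite{AFP} for the notation. A finite $\ep$-packing defines $u_\ep\in PC$ as follows. On the hexagonal Voronoi cell of a point of degree six, $u_\ep$ is the lattice $A$ such that $\ep A$ contains this point and its neighbours. Elsewhere $u_\ep=\emptyset$.

Let $A,B\in\mathcal Z$ and $|t|=1$. Let $Q_L$ be the square of side $L$, centred at $0$, with a side parallel to $t$. A finite packing is \emph{admissible} if, in the frame $\overline{Q_{L+10}\setminus Q_{L-10}}$, it agrees with $A$ where $x\cdot it\le-5$ and with $B$ where $x\cdot it\ge5$. Set
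\begin{equation}\label{cell}
\sigma(A,B;t):=\lim_{L\to\infty}\frac1L\min\{D(X,Q_L):X\text{ admissible}\},
\end{equation}
and extend $\sigma$ to be positively $1$-homogeneous in $t$. Thus $t$ is tangent to the interface, $A$ lies on its right and $B$ on its left. We shall use the following result.

\begin{theorem}[{\cite[Theorems 2.1, 2.3, 2.5 and Proposition 2.2]{FKS}}]\label{fks}
The limit \eqref{cell} exists, and $\sigma(A,B;\cdot)$ is convex. If $\F_\ep(\mu_\ep)$ is bounded, a subsequence of $u_\ep$ converges in $L^1_{\rm loc}$ to some $u\in PC$. With respect to this convergence, $\F_\ep$ $\Gamma$-converges to
\[
\F(u):=\int_{J_u}\sigma(u^-,u^+;-i\nu_u)\ud\Hone .
\]
\end{theorem}

With the normalization \eqref{energy}, a free surface has density $\sigma(A,\emptyset;t)=\sigma(\emptyset,A;t)=\|t\|_A$; see \cite[Theorem 2.2]{DNP} and \cite{FKS}.

From now on $A\ne B$ are lattices. We write $\sigma(t):=\sigma(A,B;t)$ and
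\[
N(t):=\|t\|_A+\|t\|_B,\qquad\Lambda:=\vec A\cap\vec B,\qquad\Sigma:=[\vec A:\Lambda]=[\vec B:\Lambda].
\]
Since $\omega\Lambda=\Lambda$, either $\Sigma<\infty$ and the lattices are called \emph{commensurate}, or $\Lambda=\{0\}$. A \emph{sector} is a closed cone spanned by two consecutive vectors of $U_A\cup U_B$. No row form changes sign in a sector, so $N$ is linear on each sector.

\subsection{Discrete graph representation}
The rows of $A$ cut the plane into triangles. A \emph{gallery} is a sequence of triangles in which consecutive ones share a side. Passing from a triangle to the next is a \emph{step}, and $|\gamma|$ is the number of steps of the gallery $\gamma$. A gallery is \emph{simple} if no triangle is repeated. A triangle has three \emph{indices} $\lfloor h(x-\tau)\rfloor$, with $x$ in its interior, and each step changes one of them by $\pm1$. Let $d_A(T,T')$ be the number of rows separating $T$ from $T'$. This is the length of a shortest gallery from $T$ to $T'$, which is obtained by following a generic segment. In particular,
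\begin{equation}\label{transl}
d_A(T,T+v)=2\|v\|_A\qquad\text{for }v\in\vec A .
\end{equation}

The points of $A\cap B$ are called \emph{common}. A \emph{contact} is a pair $(a,b)\in A\times B$ with $|a-b|=1$. It is \emph{proper} if neither $a$ nor $b$ is common. Since a bond determines its lattice, $a$ and $b$ cannot both be common.

The \emph{$A$-passage} of a contact $(a,b)$ is the gallery which turns clockwise around $a$ and crosses the bonds $[a,a']$ of $A$ with $|a'-b|<1$. If $b\notin A$, it has two steps, and $[a,b]$ leaves $a$ through its middle triangle. If $b\in A$, it is one step across $[a,b]$. The \emph{$B$-passage} is defined in the same way, turning counterclockwise around $b$.

For a proper contact, let $e\in U_A$ and $f\in U_B$ be the vectors closest to $-i(b-a)$. We call them the \emph{directions} of the contact. The $A$-passage leads from a triangle to its translate by $e$, and the $B$-passage from a triangle to its translate by $f$.

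\begin{lemma}\label{geom}
The following properties hold, also with $A$ and $B$ exchanged.
\begin{itemize}
\item[(a)] A point at unit distance from two points of $A$ belongs to $A$. Distinct common points have distance at least $\sqrt7$.
\item[(b)] If $(a,b)$ is a proper contact, then $b$ is the only point of $B$ at unit distance from $a$, and $|a-p|>1$ for all common points $p$.
\item[(c)] The $A$-passages of distinct proper contacts have distinct middle triangles.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Two points of $A$ at distance less than $\sqrt7$ have distance $1$, $\sqrt3$ or $2$. In each case the unit circles around them meet, and do so only at points of $A$. If the two points were common, $A$ and $B$ would therefore share a bond.

(b) The first assertion follows from (a), as $a\notin B$. A common point with $|a-p|\le1$ would then be $a$ or $b$.

(c) Let $(a,b)\neq(a',b')$ have the same middle triangle. Then $a\ne a'$ by (b), so $[a,b]$ and $[a',b']$ cross inside this triangle. Hence $b\neq b'$ and $|a-a'|+|b-b'|<2$, that is, $0<|b-b'|<1$. This is impossible.
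\end{proof}

A \emph{gate} $g$ consists of a gallery of $A$, a gallery of $B$, and at most two contacts whose passages are contained in these galleries. It has a \emph{site}, a position $x(g)$ and a \emph{toll} $\kappa(g)$. There are two kinds of gates.
\begin{itemize}
\item A proper contact $(a,b)$, with its two passages, is a gate. Its site is the contact itself, $x(g):=\frac12(a+b)$, and $\kappa(g):=1$.
\item At a common point $p$, the twelve bonds belong alternately to $A$ and to $B$. Call one of the twelve sectors at $p$ an \emph{entrance} if, turning clockwise, one leaves it through a bond of $A$. Otherwise call it an \emph{exit}. Each choice of an entrance and an exit gives a gate with site $p$, $x(g):=p$ and $\kappa(g):=\frac12$. Its galleries are formed by the triangles met when turning around $p$ the short way from the entrance to the exit. One crosses $2n+1$ bonds, with $n\in\{0,1,2\}$. The contacts of the gate are $(p,b)$ for the $n$ crossed bonds $[p,b]$ of $B$ if the turn is clockwise, and $(a,p)$ for the $n$ crossed bonds $[a,p]$ of $A$ otherwise.
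\end{itemize}
In both cases the toll is half the number of steps minus the number of contacts. Every single contact, with its passages, is a gate. The definitions are symmetric under exchanging $A$ with $B$ and reversing all galleries.

Let $T_A^-(g),T_B^-(g)$ be the first triangles of $g$ and $T_A^+(g),T_B^+(g)$ the last ones. The \emph{link} from $g$ to $g'$ has weight
\begin{equation}\label{weight}
w(g,g'):=\kappa(g)+\tfrac12d_A\big(T^+_A(g),T^-_A(g')\big)+\tfrac12d_B\big(T^+_B(g),T^-_B(g')\big).
\end{equation}
Every triangle of $g$ has a vertex within distance $\frac12$ of $x(g)$. So, for each of the six row forms $h$, the change $n_h$ of the corresponding index along the link satisfies
\begin{equation}\label{approx}
|n_h-h(x(g')-x(g))|<3,\qquad\text{whence}\qquad w(g,g')\ge N(x(g')-x(g))-9 .
\end{equation}

Let $\Sigma<\infty$. A \emph{cycle} of \emph{period} $\lambda\in\Lambda$ is a sequence of gates $g_0,\dots,g_k$ with $k\ge1$ and $g_k=g_0+\lambda$. Its \emph{weight} is $W:=\sum_{j<k}w(g_j,g_{j+1})$. It is \emph{reduced} if the sites of $g_0,\dots,g_{k-1}$ are distinct modulo $\Lambda$ and $|x(g_{j+1})-x(g_j)|<8\Sigma$ for all $j$. Modulo $\Lambda$ there are finitely many gates, hence finitely many reduced cycles. Therefore
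\begin{equation}\label{polygon}
K:=\conv\Big(\Big\{\frac r{N(r)}:r\in U_A\cup U_B\Big\}\cup\Big\{\frac\lambda W:\ \begin{array}{l}\lambda,W\text{ are period and weight}\\ \text{of a reduced cycle}\end{array}\Big\}\Big)
\end{equation}
is a convex polygon. If $\Sigma=\infty$, the second set is omitted. Let $\sigma^*(t):=\inf\{s>0:t\in sK\}$ be the gauge of $K$. It is the largest sublinear function with $\sigma^*\le N$ and $\sigma^*(\lambda)\le W$ for all reduced cycles.

\begin{lemma}\label{allcycles}
Every cycle satisfies $\sigma^*(\lambda)\le W$.
\end{lemma}
\begin{proof}
We use induction on the positive integer $2W$. Suppose that $g_i$ and $g_j$, with $i<j<k$, have equivalent sites. Then we split the cycle at these sites into two cycles. If the site is a common point, we pair the entrance of each of the two gates with the exit of the other. Periods and weights add up, so the induction hypothesis applies.

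Suppose that a link has displacement $v=x(g_{j+1})-x(g_j)$ with $|v|\ge8\Sigma$. Write $v=sr+s'r'$, where the unit vectors $r,r'$ span a sector, $s\ge4\Sigma$ and $s'\ge0$. Since $\Sigma r\in\Lambda$, each $h(\Sigma r)$ is an integer. If it is positive, then $h(v)\ge4h(\Sigma r)$, so $n_h\ge h(\Sigma r)$ by \eqref{approx}. The negative case is symmetric. Hence translating $g_{j+1},\dots,g_k$ by $-\Sigma r$ gives a cycle of period $\lambda-\Sigma r$ and weight $W-N(\Sigma r)$. The induction hypothesis applies again.
\end{proof}

\section{$\Gamma$-convergence analysis}

\subsection{Two geometric lemmas}
A \emph{route} is a pair of galleries $\gamma_A,\gamma_B$ of $A$ and $B$, together with a list of gates whose galleries occur in $\gamma_A$ and $\gamma_B$ in the order of the list and without sharing steps. Its \emph{cost} is
\[
\tfrac12(|\gamma_A|+|\gamma_B|)-m,
\]
where $m$ is the total number of contacts of the gates. Equivalently, the cost is the sum of the tolls plus half the number of steps outside the gates. Joining the gates of a cycle by shortest galleries gives a route of cost $W$, from the first triangles of $g_0$ to those of $g_k$.

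\begin{lemma}\label{loops}
Consider a route whose first and last triangles have distance more than $1$ from the positions of its gates. Then there is a route with the same first and last triangles, no larger cost, and both galleries simple. Each of its triangles either occurs in the given route, or has as a vertex a common point which is a site of the given route.
\end{lemma}
\begin{proof}
We describe operations which do not increase the cost. Each of them lowers the number of gates, or keeps this number and lowers $|\gamma_A|+|\gamma_B|$, so the process ends.

Gates without contacts are struck from the list. If two gates have the same site, we replace them, and everything between them, by the gate at that site which begins like the first and ends like the second. So we may assume that all gates have contacts and that their sites are distinct.

To each gate assign a \emph{block} of steps of $\gamma_A$: its own steps and, if the site is a common point, also the preceding and the following step. The blocks are disjoint. Indeed, by Lemma \ref{geom}(a),(b), at least one step separates a gate at a common point from a proper contact, and at least two steps separate gates at distinct common points.

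Suppose that $\gamma_A$ visits a triangle $T$ twice. Delete the steps between the two visits. Their number is even, say $2q$. Discard the contacts whose $A$-passage has lost a step. A gate which keeps one of two contacts is replaced by the gate of that contact. The result is a route, and we must show that at most $q$ contacts are discarded.

Consider a block which loses $s\ge1$ steps. If it is deleted entirely, it loses at most $s/2$ contacts: a proper contact has $s=2$, and a gate with $n\le2$ contacts at a common point has $s\ge n+2$. Otherwise it loses an initial or a final segment, because the gallery of a gate is simple. This happens for at most two blocks, and such a block is cut at $T$.

For a proper contact, the cut block has $s=1$ and loses $\frac{s+1}2$ contacts, and $T$ is the middle triangle of the passage. At a common point $p$, it loses at most $\min\{s-1,2\}$ contacts. The loss exceeds $s/2$ only if $s=3$ and two contacts are lost. It then equals $\frac{s+1}2$, and $p$ is a vertex of $T$.

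Thus a block loses more than $s/2$ contacts only if its site is a proper contact with middle triangle $T$ or a common vertex of $T$. By Lemma \ref{geom} there is at most one such site. The total loss is therefore an integer not exceeding $q+\frac12$, as required. Loops of $\gamma_B$ are erased symmetrically.
\end{proof}

\begin{lemma}\label{convex}
The vertices of a convex polygon with unit sides and all angles in $[\frac\pi3,\pi]$ have mutual distances at least $1$.
\end{lemma}
\begin{proof}
Two vertices divide the boundary into two arcs. Along one of them the sides $e^{i\beta_1},\dots,e^{i\beta_k}$ satisfy $\beta_1\le\dots\le\beta_k\le\beta_1+\pi$ and $\beta_{j+1}-\beta_j\le\frac{2\pi}3$. We show by induction that such vectors have a sum of length at least $1$. This is clear for $k=1,2$. For $k\ge3$, the vector $e^{i\beta_1}+e^{i\beta_k}$ has nonnegative scalar product with each $e^{i\beta_j}$. Hence $|\sum_{j=1}^ke^{i\beta_j}|\ge|\sum_{j=2}^{k-1}e^{i\beta_j}|\ge1$.
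\end{proof}

\subsection{The energy density}

\begin{theorem}\label{main}
For all lattices $A\ne B$, the density $\sigma(A,B;\cdot)$ is the gauge $\sigma^*$ of the polygon $K$ defined in \eqref{polygon}.
\end{theorem}

The case $\Sigma=\infty$ is due to \cite{FKS}. We include it, since it takes only a few more lines.

\begin{proof}
{\it Proof of $\sigma\ge\sigma^*$.} After a rotation, $t=1$. Let $X$ be admissible and $Q:=Q_L$. Constants $C$ do not depend on $X$ or $L$.

\smallskip
{\it Step 1: reduction to two lattices.} Set $A^-:=A\cap\{\im x\le-5\}$, $B^+:=B\cap\{\im x\ge5\}$ and
\[
Z:=(X\cap Q_{L-10})\cup\big((A^-\cup B^+)\setminus Q_{L-10}\big).
\]
This is a packing, and in $Q_{L+10}$ it differs from $X$ by at most $C$ points. Let $Z_A$ be the connected component of the bond graph of $Z\cap A$ which contains $A^-\setminus Q$. It does not meet $B^+\setminus Q$, because all bonds at these points are bonds of $B$. Let $Z_B$ be the component of $(Z\cap B)\setminus Z_A$ which contains $B^+\setminus Q$. The rest, $R:=Z\setminus(Z_A\cup Z_B)$, is contained in $Q$.

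A point of $R$ bonded to $Z_A$ is not in $A$, so by Lemma \ref{geom}(a) it has only one bond to $Z_A$. The same holds for $Z_B$. Choose finite connected subgraphs of $Z_A$ and of $Z_B$ which contain all their points bonded to $R$, and contract each to one vertex. The bonds meeting $R$ then form a simple planar graph with $\#R+2$ vertices, so there are at most $3\#R$ of them. Hence deleting $R$ does not increase the energy:
\begin{equation}\label{twolat}
D(Z_A\cup Z_B,Q)\le D(X,Q)+C .
\end{equation}
Every bond between $Z_A$ and $Z_B$ lies in $Q$ and is a contact $(a,b)$ with $b\notin A$. Let $m$ be the number of these bonds.

\smallskip
{\it Step 2: the two surfaces.} Every triangle of $A$ has zero or two sides $[a,a']$ with $a\in Z_A$ and $a'\notin Z_A$. Crossing these sides with $a$ on the right, we obtain disjoint simple galleries. Outside $Q$ they consist of two rays along the boundary of $A^-$. So one of them, $\gamma_A$, runs from $-\infty$ to $+\infty$, and the others are closed. The \emph{trace} of such a gallery is the polygonal curve through the points $a+\frac1{10}(a'-a)$. We do the same for $Z_B$, keeping $Z_B$ on the left, and obtain $\gamma_B$.

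The traces are disjoint simple curves which avoid the bond graphs of $Z_A$ and of $Z_B$. These graphs are connected and unbounded, so they lie outside every closed trace. A bond between $Z_A$ and $Z_B$ crosses the traces of $Z_A$ exactly once, along its $A$-passage, and similarly for $Z_B$. The crossed traces cannot be closed, so the two passages lie in $\gamma_A$ and $\gamma_B$. The $m$ bonds give disjoint crosscuts of the strip between the traces of $\gamma_A$ and $\gamma_B$. Hence they occur in the same order along both galleries.

We now divide these contacts into groups. A proper contact is a group by itself. At a common point $p\in Z_A$, a group is a maximal family $(p,b_1),\dots,(p,b_n)$ in which the $b_j$ are consecutive neighbours of $p$ in $B$. Here $n\le4$, since $p$ has a bond in $Z_A$. Such a group occupies $n+1$ steps of $\gamma_A$ and $n$ steps of $\gamma_B$, turning clockwise around $p$ from an entrance to an exit. Half its number of steps minus its number of contacts is $\frac12$, which is the toll of the gate with the same entrance and exit. Distinct groups share no step.

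Let $g_0,\dots,g_k$ be the gates corresponding to the groups, in their order, and let $x_j:=x(g_j)$. The left-hand side of \eqref{twolat} is half the number of steps of all our galleries with occupied endpoint in $Q$, minus $m$. Since $\gamma_A$ and $\gamma_B$ enter and leave $Q$ within distance $C$ of $\mp\frac L2$, we get
\begin{equation}\label{chain}
D(X,Q)\ge N\big(x_0+\tfrac L2\big)+\sum_{j<k}w(g_j,g_{j+1})+N\big(\tfrac L2-x_k\big)-C .
\end{equation}
If there are no contacts, we get $D(X,Q)\ge LN(1)-C$ directly.

\smallskip
{\it Step 3: conclusion.} Let $\Sigma<\infty$. Whenever two gates of the sequence are equivalent modulo $\Lambda$, remove the cycle between them and translate the remaining gates accordingly. At most $C$ links are left. By Lemma \ref{allcycles}, \eqref{approx} and the sublinearity of $\sigma^*\le N$, the right-hand side of \eqref{chain} is at least $L\sigma^*(1)-C$.

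Let $\Sigma=\infty$. As in \cite{FKS}, the point is that nearby contacts are rare. There is at most one common point, and it accounts for at most three groups. For distinct contacts $(a,b)$ and $(a',b')$, the unit vectors $b-a$ and $b'-a'$ are distinct, because $\Lambda=\{0\}$. Their difference determines $b-a$ up to two choices, and $b-a$ determines $(a,b)$. So each value of $(a'-a,b'-b)$ occurs at most twice. Hence, for every $r$, at most $C(r)$ links have $|x_{j+1}-x_j|\le r$. By \eqref{approx} and \eqref{chain}, $D(X,Q)\ge(1-\frac9r)LN(1)-C'(r)$ for $r>9$. We let $L\to\infty$ and then $r\to\infty$.

\medskip
{\it Proof of $\sigma\le\sigma^*$.} The packing $A^-\cup B^+$ shows that $\sigma\le N$, since it lacks one bond on each row of $A$ or $B$ which crosses the interface. As $\sigma$ is convex, it remains to prove that $\sigma(\lambda)\le W$ for every cycle with $\lambda\ne0$.

Let $v:=(M+\omega)\lambda\in\Lambda$, with $M$ a large integer. Bonds and contacts have finitely many directions, so none of them is parallel to $v$ if $M$ is large. We shall prove that
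\begin{equation}\label{goal}
\sigma(v)\le MW+C
\end{equation}
with $C$ independent of $M$. Dividing by $M$ and letting $M\to\infty$ then gives the assertion. We rotate so that $v>0$. We also move the origin by at most $1$, so that it lies on no row and the real axis avoids $A\cup B$.

\smallskip
{\it Step 4: a periodic plane graph.} Extend the cycle periodically and keep the periods from the $M_0$-th to the $(M-M_0)$-th. We choose $M_0$, independently of $M$, so that these gates satisfy $5\le\re x(g)\le v-5$. In each lattice, follow the real axis from $0$ to $5$, go through the gates along generic segments, and follow the real axis from $v-5$ to $v$. This is a route of cost at most $MW+C$. Apply Lemma \ref{loops} to it.

Apart from triangles meeting $[0,5]\cup[v-5,v]$, the new route lies in $\{2<\re x<v-2\}$. Hence its translates by $v\Z$ fit together into simple $v$-periodic galleries $\gamma_A$ and $\gamma_B$. Each of them divides its lattice into a lower and an upper part. Let $Y_A\subset A$ be the part below $\gamma_A$, and $Y_B\subset B$ the part above $\gamma_B$. Points of $Y_A$ and $Y_B$ may be closer than $1$, and may even coincide.

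Let $G$ be the abstract graph on the disjoint union of $Y_A$ and $Y_B$ whose edges are the bonds within $Y_A$, the bonds within $Y_B$, and the contacts of the gates. Each vertex has a position in $\C$, and each edge has unit length. The following properties hold.
\begin{itemize}
\item[(G1)] Edges at a vertex form angles of at least $\frac\pi3$. Indeed, the passages of a contact lie in $\gamma_A$ and $\gamma_B$, so the lattice bonds forming a smaller angle with it are not edges. Two contacts at one vertex end at distinct points of one lattice.
\item[(G2)] The quantity $D(G):=\frac12\sum(6-\deg x)$, summed over the vertices modulo $v\Z$, equals the cost of the route. So $D(G)\le MW+C$.
\item[(G3)] $G$ has a $v$-periodic drawing without crossings, in which the cyclic order of the edges at each vertex is that of their true directions.
\end{itemize}
To see (G3), move $Y_B$ and the trace of $\gamma_B$ far upwards. Draw each contact from its two endpoints, in the true directions, up to the two traces. The points so obtained occur in the same order on both traces, so they can be joined by disjoint arcs in the strip between the traces.

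\smallskip
{\it Step 5: pruning.} Deleting the $v\Z$-orbit of a vertex of degree $k$ changes $D(G)$ by $k-3$. Delete all vertices of degree at most three, and repeat this indefinitely. Each round removes finitely many orbits and does not increase $D$. The remaining graph $G'$ satisfies (G1) and (G3), all its degrees are at least four, and $D(G')\le D(G)$ by Fatou's lemma.

Suppose that $G'$ is empty. Then no contact is left after finitely many rounds. At that stage each row of $A$ has a highest vertex and each row of $B$ a lowest one. Modulo $v\Z$ there are $|h(v)|$ rows for each row form $h$. Hence $D(G)\ge N(v)\ge\sigma(v)$, and \eqref{goal} holds.

Suppose from now on that $G'$ is not empty, and regard it as a graph on the cylinder $\C/v\Z$. No edge is horizontal. So by (G1) a lowest or highest vertex of a component would have degree at most three. Every component is therefore unbounded in both directions. Only finitely many vertices have degree less than six. It follows that $G'$ contains all points of $A$ below some height and all points of $B$ above some height, and that it is connected.

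\smallskip
{\it Step 6: the vertices of $G'$ form a packing.} Cut the cylinder along two closed lattice paths which are graphs over the real axis, one far below and one far above. Let $n_0,n_1,n_2$ be the numbers of vertices, edges and faces of the drawing of $G'$ in the resulting annulus. Let $n_\partial$ be the number of boundary vertices, which is also the number of boundary edges. The faces are discs, and $n_0-n_1+n_2=0$.

In the true positions, the boundary of each face is a closed polygonal line with unit sides. By (G1), (G3) and the bound on the degrees, its angles lie in $[\frac\pi3,\pi]$. So its total turning is a positive multiple of $2\pi$. The angles at an interior vertex add up to $2\pi$, and those at the boundary vertices add up to $\pi n_\partial$ in total. The sum of the turnings of all faces is therefore
\[
\pi(2n_1-n_\partial)-2\pi(n_0-n_\partial)-\pi n_\partial=2\pi n_2 .
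\]
Hence each of these lines has total turning $2\pi$, and bounds a positively oriented convex polygon.

Return to the plane and add the characteristic functions of the polygons of all faces. The sum is locally finite. Its distributional gradient vanishes, because each edge bounds one face on its left and one on its right. Far below the sum equals $1$. So the polygons have disjoint interiors.

By Lemma \ref{convex}, a vertex of such a polygon has distance at least $\frac{\sqrt3}2$ from the sides which do not contain it. So the polygons at a vertex of $G'$ cover the disc of radius $\frac{\sqrt3}2$ around it. If two distinct vertices of $G'$ had distance less than $1$, their discs would overlap. They would then be vertices of the same polygon, contrary to Lemma \ref{convex}.

Thus $G'$ gives a $v$-periodic packing, equal to $A$ far below and to $B$ far above, with energy at most $D(G')$ per period. Its restriction to $\overline{Q_{L+10}}$ becomes admissible after changing a number of points which is bounded independently of $L$. Hence $\sigma(v)\le D(G')$, and \eqref{goal} follows.
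\end{proof}

\subsection{$\Gamma$-convergence}
We say that $u\in PC$ \emph{lifts} the polycrystal $(\Omega,\theta)$ if, almost everywhere, $u=\emptyset$ outside $\Omega$ and $u$ is a lattice of orientation $\theta$ in $\Omega$. Set
\begin{equation}\label{limit}
\F_0(\Omega,\theta):=\min\{\F(u):u\text{ lifts }(\Omega,\theta)\},
\end{equation}
where the density of $\F$ between two lattices is now given by \eqref{polygon}.

\begin{theorem}\label{gamma}
For every polycrystal $(\Omega,\theta)$ the minimum in \eqref{limit} is attained, and the following hold.
\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) If $\mu_\ep\to(\Omega,\theta)$, then $\liminf_{\ep\to0}\F_\ep(\mu_\ep)\ge\F_0(\Omega,\theta)$.
\item[(ii)] ($\Gamma$-limsup inequality) There are $\mu_\ep\to(\Omega,\theta)$ with $\limsup_{\ep\to0}\F_\ep(\mu_\ep)\le\F_0(\Omega,\theta)$.
\end{itemize}
\end{theorem}
\begin{proof}
One lift is given by $u=e^{i\theta_j}\Ei$ on $\Omega_j$. We have $\F(u)\ge\Hone(J_u)$, by Proposition \ref{closed}(i) and Theorem \ref{bounds}(iii) below. So, by the $SBV$ compactness theorem \cite{AFP}, a minimizing sequence has a subsequence converging in $L^1_{\rm loc}$ to a lift. This lift is a minimizer, since a $\Gamma$-limit is lower semicontinuous.

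If $\F_\ep(\mu_\ep)\le C$, then $O(1/\ep)$ particles have degree less than six. Outside their $\ep$-neighbourhood, which has area $O(\ep)$, the set $\{u_\ep\ne\emptyset\}$ agrees with $\Omega_\ep$ and $u_\ep$ has orientation $\theta_\ep$. Each hexagonal cell has area $\frac{\sqrt3}2\ep^2$. Hence $u_\ep\to u$ implies that $\mu_\ep$ converges to the polycrystal lifted by $u$. Now (i) follows from the compactness and the lower bound in Theorem \ref{fks}. For (ii), take a recovery sequence for a minimizer in \eqref{limit}.
\end{proof}

\section{The energy of polycrystals}

\subsection{Contacts of commensurate lattices}
In this subsection $\Sigma<\infty$. Fix a sector $S$ and choose the six row forms to be positive in its interior. Then $\ell_S:=\frac12\sum_hh$ satisfies $\ell_S\le N$, with equality on $S$. A step is \emph{backward} if it lowers an index. A proper contact is \emph{favourable} for $S$ if its passages have no backward step. This means that both of its directions $e,f$ form angles less than $\frac\pi3$ with the interior vectors of $S$. For given $S$, this confines $b-a$ to an open arc of length at most $\frac{2\pi}3$. For instance, if $\vec A=\Ei$, $\vec B=\rho\Ei$ with $0<\arg\rho<\frac\pi3$, and $S$ is spanned by $1$ and $\rho$, the condition is
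\begin{equation}\label{arc}
\tfrac\pi3<\arg(b-a)<\tfrac{2\pi}3+\arg\rho .
\end{equation}

\begin{lemma}\label{cycles}
The weights of cycles have the following properties.
\begin{itemize}
\item[(a)] Suppose that the route of a cycle has $m$ contacts, $\beta$ backward steps, $n_c$ gates at common points and $n_f$ favourable proper contacts. Then
\[
W=\ell_S(\lambda)+\beta-m\ge\ell_S(\lambda)-2n_c-n_f .
\]
\item[(b)] For a proper contact $g$, the cycle $g,g+\lambda$ has weight $1+\|\lambda-e\|_A+\|\lambda-f\|_B$. This equals $N(\lambda)-1$ if $\lambda\neq0$ forms angles less than $\frac\pi3$ with $e$ and $f$.
\item[(c)] If $A\cap B\ne\emptyset$, every $\lambda\in\Lambda\setminus\{0\}$ is the period of a cycle of weight $N(\lambda)-2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The route has $\sum_hh(\lambda)+2\beta$ steps. Each proper contact which is not favourable contributes a backward step.

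(b) The formula follows from \eqref{transl}. Under the angle condition, $\lambda=je+j'e'$ with $e'\in U_A$ adjacent to $e$, $j\ge1$ and $j'\ge0$. So $\|\lambda-e\|_A=\|\lambda\|_A-1$, and similarly for $f$.

(c) Let $p$ be common. We need an exit at $p$ and an entrance at $p+\lambda$ whose triangles are separated by $2N(\lambda)-5$ rows in total.

If $\lambda$ is parallel to no row, then $2N(\lambda)-6$ rows strictly separate $p$ from $p+\lambda$. Take the sector containing $\lambda$ at $p$ and the opposite sector at $p+\lambda$. No further row separates their triangles. They are both entrances or both exits, and replacing the unsuitable one by a neighbour adds one row.

If $\lambda$ is parallel to a row, then $2N(\lambda)-5$ rows strictly separate the two points. Take the exit at $p$ adjacent to the segment $[p,p+\lambda]$. The sector at $p+\lambda$ adjacent to this segment on the same side is an entrance, and no further row separates their triangles.
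\end{proof}

Recall that $\Ei$ is a principal ideal domain. After a rigid motion, $A=\Ei$ and $B=\tau+\rho\Ei$ with $\rho\in\Q(\omega)$ and $|\rho|=1$. Writing $\rho$ in lowest terms and multiplying it by a unit, we get
\begin{equation}\label{normal}
\rho=\alpha/\bar\alpha,\qquad\gcd(\alpha,\bar\alpha)=1,\qquad\Lambda=\alpha\Ei,\qquad\Sigma=|\alpha|^2 .
\end{equation}
All prime factors of $\Sigma$ are congruent to $1$ modulo $3$. So $\Ei$ has $6\dv$ elements of modulus $\sqrt\Sigma$, where $\dv$ is the number of divisors of $\Sigma$. The map $(a,b)\mapsto b-a$ identifies the classes of contacts modulo $\Lambda$ with the unit vectors in $\tau+\bar\alpha^{-1}\Ei$. Common points exist if and only if $\tau\in\bar\alpha^{-1}\Ei$, and then they form one class.

\begin{lemma}\label{count}
Let $1<\Sigma<\infty$. If $A\cap B=\emptyset$, there are at most $\dv$ classes of contacts. If $A\cap B\ne\emptyset$, there are $6(\dv-2)$ classes of proper contacts, and at most $2(\dv-2)$ of them are favourable for a given sector. In both cases, every reduced cycle satisfies
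\begin{equation}\label{gain}
W\ge N(\lambda)-2(\dv-1).
\end{equation}
\end{lemma}
\begin{proof}
If there is a common point, we may take $\tau=0$. There are $6\dv$ classes of contacts, and those which are not proper are the twelve with $b-a\in U_A\cup U_B$. The others form $\dv-2$ orbits under multiplication by $\omega$. Each orbit has at most two favourable members.

Let $A\cap B=\emptyset$. Since $\dv\ge2$, we may assume that there are at least three classes. The corresponding numbers $z_j=\bar\alpha(b_j-a_j)$ are congruent modulo $\Ei$, do not belong to $\Ei$, and satisfy $|z_j|^2=\Sigma$. The two independent linear equations $2z_1\cdot(z_j-z_1)=-|z_j-z_1|^2$, $j=2,3$, show that $z_1\in\Q(\omega)$. So $z_j=\gamma_j/\delta$, where $\delta$ is not a unit and the $\gamma_j$ are coprime to $\delta$ and congruent modulo $\delta$.

From $\gamma_j\bar\gamma_j=\Sigma\delta\bar\delta$ we get $\gamma_j=\bar\delta w_j$ with $w_j\in\Ei$ and $|w_j|^2=\Sigma$. Thus $\delta$ is coprime to $\bar\delta$, which forces $|\delta|^2\ge7$. Moreover the $w_j$ are congruent and invertible modulo $\delta$. Distinct units differ by at most $2$, so they are not congruent modulo $\delta$. Hence no two of the $w_j$ are associated, and there are at most $\dv$ of them.

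Finally, \eqref{gain} follows from Lemma \ref{cycles}(a) with a sector containing $\lambda$.
\end{proof}

For given orientations, only finitely many translations $\tau$ modulo $\bar\alpha^{-1}\Ei$ give more than one class of contacts. Indeed, only finitely many pairs of distinct unit vectors have their difference in $\bar\alpha^{-1}\Ei$. Part (i) of the next proposition covers all other translations.

\begin{proposition}\label{closed}
Let $\Sigma<\infty$.
\begin{itemize}
\item[(i)] If there is no contact, then $\sigma=N$. If there is exactly one class of contacts, with directions $e,f$, then
\[
\{\sigma\le1\}=\conv\Big(\{N\le1\}\cup\Big\{\frac\lambda{1+\|\lambda-e\|_A+\|\lambda-f\|_B}:\lambda\in\Lambda\Big\}\Big).
\]
If $\Sigma=1$, one of these two cases occurs. In the second, $\{\sigma\le1\}$ is then the hexagon with vertices $e$ and $\frac12\omega^ke$, $k=1,\dots,5$.
\item[(ii)] If $\Sigma$ is prime, then
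\begin{equation}\label{prime}
\sigma(t)\ge\inf\Big\{\sum_js_j\big(N(\lambda_j)-2\big):\ t=\sum_js_j\lambda_j,\ s_j\ge0,\ \lambda_j\in\Lambda\setminus\{0\}\Big\},
\end{equation}
where the sums are finite. Equality holds for all $t$ if $A\cap B\ne\emptyset$.
\item[(iii)] If $\alpha=k+\omega$ in \eqref{normal}, with $k\ge2$ and $\Sigma=k^2+k+1$ prime, and if $A\cap B\neq\emptyset$, then $\sigma(t)=2k\|t/\alpha\|_\Ei$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) A common point gives at least twelve classes of contacts, so there is none. The reduced cycles are thus among those of Lemma \ref{cycles}(b), and the formula follows from Theorem \ref{main} and Lemma \ref{allcycles}. If $\Sigma=1$, there is at most one class by Lemma \ref{geom}(b), and $e=f$. For $\lambda\ne e$, the point $\lambda/(1+N(\lambda-e))$ is a convex combination of $e$ and $(\lambda-e)/N(\lambda-e)$.

(ii) The right-hand side is the largest sublinear function bounded by $N-2$ on $\Lambda\setminus\{0\}$. It does not exceed $N$. The inequality follows from \eqref{gain} with $\dv=2$, and the equality from Lemma \ref{cycles}(c).

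(iii) For $t\in\Sigma(U_A\cup U_B)$ one has $N(t)=\Sigma+\|\alpha^2\|_\Ei=(2k+1)(k+1)$ and $\|t/\alpha\|_\Ei=k+1$. Since $N$ is linear on sectors, $N(t)\ge(2k+1)\|t/\alpha\|_\Ei$ for all $t$. So $N(\lambda)-2\ge2k\|\lambda/\alpha\|_\Ei$ if $\|\lambda/\alpha\|_\Ei\ge2$. At the six points $\omega^j\alpha$ equality holds. Now apply (ii).
\end{proof}

\subsection{Sharp energy bounds}

\begin{theorem}\label{bounds}
Let $A\ne B$ be lattices.
\begin{itemize}
\item[(i)] One has $\sigma\ne N$ if and only if $\Sigma<\infty$ and there is a contact. More precisely, let $\Sigma<\infty$. If $A\cap B\ne\emptyset$, then $\sigma(t)<N(t)$ for all $t\ne0$. If $A\cap B=\emptyset$ and $t$ is interior to a sector $S$, then $\sigma(t)<N(t)$ if and only if some contact is favourable for $S$.
\item[(ii)] If $1<\Sigma<\infty$, then $\sigma\ge\big(1-\frac{\dv-1}{\lceil\sqrt\Sigma\,\rceil}\big)N$. If moreover there is a contact, then $\max_{|t|=1}(N(t)-\sigma(t))\ge\Sigma^{-1/2}$.
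\item[(iii)] If $A$ and $B$ have different orientations, then
\[
\sigma(t)\ge\tfrac23N(t)\qquad\text{and}\qquad\sigma(t)\ge\tfrac4{\sqrt7}|t| .
\]
Both are equalities if $\Sigma=7$, $A\cap B\ne\emptyset$ and $t$ is a shortest nonzero vector of $\Lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
{\it Proof of (i).} If $\Sigma=\infty$, then $\sigma=N$ by Theorem \ref{main}. Let $\Sigma<\infty$. If there is a common point, Lemma \ref{cycles}(c) gives $\sigma<N$ on $\Sigma(U_A\cup U_B)$, hence in all directions by convexity.

If a contact is favourable for $S$, Lemma \ref{cycles}(b) gives $\sigma(\lambda)<N(\lambda)$ for any $\lambda\in\Lambda$ interior to $S$. Every interior $t$ is the sum of a positive multiple of $\lambda$ and a vector of $S$, so $\sigma(t)<N(t)$. If there is neither a common point nor a favourable contact, Lemma \ref{cycles}(a) gives $\sigma\ge\ell_S$.

Finally, the directions of a proper contact form an angle less than $\frac\pi3$. So the vectors forming angles less than $\frac\pi3$ with both fill an open cone of aperture greater than $\frac\pi3$. In particular, every proper contact is favourable for some sector.

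\smallskip
{\it Proof of (ii).} For $\lambda\in\Lambda\setminus\{0\}$, the numbers $\|\lambda\|_A$ and $\|\lambda\|_B$ are integers not less than $\sqrt\Sigma$. So the first assertion follows from \eqref{gain}. The cone just mentioned contains one of the vectors $\omega^j\alpha$. So the second assertion follows from Lemma \ref{cycles}(b),(c).

\smallskip
{\it Proof of (iii).} We may assume $1<\Sigma<\infty$. If $\Sigma$ has three prime factors, counted with multiplicity, then
\[
\frac\dv{\sqrt\Sigma}\le\max\Big\{\frac4{\sqrt{343}},\frac6{\sqrt{637}},\frac8{\sqrt{1729}}\Big\}<0.24,
\]
and further prime factors decrease this ratio. If $\Sigma$ is a prime, the square of a prime, or a product of two distinct primes, then $(\dv-1)/\lceil\sqrt\Sigma\,\rceil$ is at most $\frac13$, $\frac27$, $\frac3{10}$ respectively. So $\sigma\ge\frac23N$ by (ii).

For the second bound we need $W\ge\frac4{\sqrt7}|\lambda|$ for reduced cycles with $\lambda\ne0$. Since $N(\lambda)\ge2|\lambda|$ and $2-\frac4{\sqrt7}>0.48$, this follows from \eqref{gain} when $2(\dv-1)\le0.48|\lambda|$. The latter condition holds unless $\Sigma\in\{7,13,49,91,133\}$. For these five values it holds if $|\lambda|\ge\sqrt{3\Sigma}$. There remain the periods $\lambda=\omega^j\alpha$, for which \eqref{gain} gives the following bounds, with $\alpha$ listed up to units and conjugation.
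\[
\begin{array}{c|ccccccc}
\Sigma&7&13&49&91&91&133&133\\ \hline
\alpha&2+\omega&3+\omega&5+3\omega&9+\omega&6+5\omega&11+\omega&9+4\omega\\
W\ge&4&6&12&14&16&18&20
\end{array}
\]
These suffice, except for $\alpha=9+\omega$ or its conjugate, where we need $W\ge15$.

In that case $N(\lambda)=20$. If $A\cap B=\emptyset$, there are at most four classes of contacts and $W\ge16$. Otherwise take $\tau=0$; by rotational symmetry we may take $\lambda=\alpha$. Here $|\arg\rho|<11^\circ$. By \eqref{arc} or its mirror image, an orbit of proper contacts has two favourable members only if $b-a$ is within $11^\circ$ of $U_A$. One orbit contains $(2+\omega)/(2+\bar\omega)$ or its conjugate, which is more than $21^\circ$ away from $U_A$. Hence $2n_c+n_f\le5$ and $W\ge15$.

The equality case is Proposition \ref{closed}(iii) with $k=2$, and its mirror image.
\end{proof}

\subsection{Locality versus nonlocality}
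For a polycrystal $(\Omega,\theta)$ and $j\neq k$, set $\Gamma_{jk}:=\partial^*\Omega_j\cap\partial^*\Omega_k$. The two grains are \emph{adjacent} if $\Hone(\Gamma_{jk})>0$. Let $\Sigma_{jk}$ be the index of the pair $e^{i\theta_j}\Ei$, $e^{i\theta_k}\Ei$. The energy of the free surface is
\[
V(\Omega,\theta):=\sum_j\int_{\partial^*\Omega\cap\partial^*\Omega_j}\varphi_{\theta_j}(\nu)\ud\Hone .
\]
Parts (i) and (ii) of the next statement are the sharp form of \cite[Proposition 3.1]{DNP}.

\begin{corollary}\label{local}
Let $(\Omega,\theta)$ be a polycrystal.
\begin{itemize}
\item[(i)] (Lower bound) $\F_0(\Omega,\theta)\ge V(\Omega,\theta)+\frac4{\sqrt7}\sum_{j<k}\Hone(\Gamma_{jk})$, and the constant is optimal.
\item[(ii)] (Upper bound) $\F_0(\Omega,\theta)\le\sum_j\Per_{\varphi_{\theta_j}}(\Omega_j)$, with equality if and only if $\Sigma_{jk}=\infty$ for all adjacent grains.
\item[(iii)] (Integral formula) If $\Sigma_{jk}$ is prime or infinite for all adjacent grains, then
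\[
\F_0(\Omega,\theta)=V(\Omega,\theta)+\sum_{j<k}\int_{\Gamma_{jk}}\psi_{jk}(i\nu)\ud\Hone .
\]
Here $\psi_{jk}$ is the right-hand side of \eqref{prime} for the two orientations if $\Sigma_{jk}$ is prime, and $\psi_{jk}=N$ otherwise.
\end{itemize}
\end{corollary}
\begin{proof}
The lower bounds hold for every lift, by Theorem \ref{main}, Theorem \ref{bounds}(iii) and Proposition \ref{closed}(ii). For the upper bounds take $u=e^{i\theta_j}\Ei$ on $\Omega_j$. All these lattices contain the origin, so Theorem \ref{bounds}(i) and the equality in \eqref{prime} apply to every commensurate interface concerned. Equality in (i) holds for two grains of index $7$ which meet along a segment parallel to a shortest nonzero vector of $\Lambda$.
\end{proof}

The hypothesis in (iii) cannot be dropped, whatever density is used.

\begin{theorem}\label{nonlocal}
There is no function $\psi$ such that, for all polycrystals,
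\[
\F_0(\Omega,\theta)=\int_{\bigcup_j\partial^*\Omega_j}\psi(\theta^-,\theta^+,\nu)\ud\Hone,
\]
where the vacuum counts as a value of $\theta^\pm$. This remains true among polygonal polycrystals which use only two suitably fixed orientations.
\end{theorem}
\begin{proof}
Let $\alpha,\rho$ be as in Proposition \ref{example}. Let $\theta_1,\theta_2$ be the orientations of $\Ei$ and $\rho\Ei$, and use coordinates whose first axis points along $\alpha$.

The first polycrystal has orientation $\theta_1$ on the connected set $(0,3)^2\setminus([1,3]\times[1,2])$. It has orientation $\theta_2$ on $(2,3)\times(1,2)$ and on a distant translate of this square.

The second has orientation $\theta_1$ on two distant rectangles of width $\frac52$ and height $\frac32$. It has orientation $\theta_2$ on two unit squares, one standing on the first rectangle and one attached below the second.

Each triple $(\theta^-,\theta^+,\nu)$ occurs with the same length in both polycrystals. So every integral as in the statement takes the same value on both, and so does $V$.

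By Proposition \ref{example}(i) and its image under $x\mapsto-x$, the second polycrystal has energy at most $c:=V+2(N(\alpha)-3)/|\alpha|$. Let $u$ be an optimal lift of the first. By Proposition \ref{example}(ii), $\F(u)$ is at least $c$ plus the length of the jump set of $u$ inside the grains. If this length is zero, then $u$ is constant on each connected piece. The same two lattices then meet along both interfaces, with opposite tangents, and $\F(u)\ge V+(2N(\alpha)-4)/|\alpha|$. In either case $\F(u)>c$.
\end{proof}

\appendix
\section{A misorientation without an optimal translation}
The number $1093=|29+7\omega|^2$ is prime. Set
\[
\alpha:=(29+7\omega)^2=792+455\omega,\qquad\rho:=\alpha/\bar\alpha,\qquad\eta:=\tfrac17(-3+8\omega).
\]
Then $|\alpha|=1093$, $|\eta|=1$, and $21^\circ<\arg\alpha<22^\circ$.

\begin{proposition}\label{example}
Let $A=\Ei$ and $B=\tau+\rho\Ei$, so that $\Sigma=1093^2$ and $\dv=3$.
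\begin{itemize}
\item[(i)] If $\tau=\eta$, then $\sigma(\alpha)\le N(\alpha)-3$.
\item[(ii)] For every $\tau$, one has $\sigma(\pm\alpha)\ge N(\alpha)-3$ and $\sigma(\alpha)+\sigma(-\alpha)\ge2N(\alpha)-4$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $S$ be the sector spanned by $1$ and $\rho$. It is bisected by $\alpha$.

\smallskip
{\it Proof of (i).} Since $\bar\alpha\eta\notin\Ei$, all contacts are proper. Let $b_j:=\eta+\rho y_j$, with the following data.
\[
\begin{array}{c|c|c|c}
j&a_j&y_j&\alpha y_j-\bar\alpha a_j\\ \hline
0&0&0&0\\
1&404+18\omega&162+307\bar\omega&-845+130\omega=\eta(\alpha-\bar\alpha)\\
2&718+433\omega&741+405\bar\omega&-454+149\omega=\eta(1093-\bar\alpha)\\
3&792+455\omega&792+455\bar\omega&0
\end{array}
\]
The last column shows that $b_j-a_j$ equals $\eta$, $\eta\rho$, $\eta\alpha/|\alpha|$, $\eta$ respectively. So these four pairs are contacts, and they form a cycle of period $\alpha$. They are favourable by \eqref{arc}, since $\frac\pi3<\arg\eta<\frac{2\pi}3$.

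Both coordinates of $a_j$ and both coordinates of $y_j$ increase strictly with $j$. So each row form increases by at least $1$ from one contact to the next, and no link has a backward step. By Lemma \ref{cycles}(a), $W=N(\alpha)-3$.

\smallskip
{\it Proof of (ii).} If $A\cap B=\emptyset$, let $q_\pm$ be the number of classes favourable for $\pm S$. No contact is favourable for both, so $q_++q_-\le3$ by Lemma \ref{count}. If $A\cap B\ne\emptyset$, take $\tau=0$ and set $q_\pm:=2$. It suffices to prove $\sigma(\pm\alpha)\ge N(\alpha)-q_\pm$. By the symmetry $x\mapsto-x$ we consider only the sign $+$, and write $q:=q_+$.

\smallskip
{\it Claim 1: reduced cycles of period $\alpha$ have $W\ge N(\alpha)-q$.}
By Lemmas \ref{cycles}(a) and \ref{count}, this is clear unless the cycle contains both a gate at a common point and a favourable contact $(a,b)$. In that case we let it start at the site $0$ and end at $\alpha$. It has at most $8$ contacts, so it suffices to find $6$ backward steps.

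Consider the row forms $h(x_1+x_2\omega):=x_2$ and $h'(\rho(x_1+x_2\bar\omega)):=x_2$. Both equal $455$ at $\alpha$. If there were at most $5$ backward steps, we would have
\begin{equation}\label{window}
h(a),\ h'(b)\in[-6,461].
\end{equation}
The proper contacts have $b-a=1093\,\omega^k/\bar\alpha$, and by \eqref{arc} they are favourable for $k=1,2$. The identity
\[
\alpha(-15-79\bar\omega)-\bar\alpha(-94+15\omega)=1093\,\omega
\]
and its multiple by $\omega$ give representatives of these two classes. For them $(h(a),h'(b))$ equals $(15,-79)$ and $(-79,15)$. A translation by $\alpha(j+l\omega)$ adds $(455j+1247l,\,455j-792l)$ to this pair. So \eqref{window} gives $|2039\,l\pm94|\le467$, that is, $l=0$. It then gives $455j-79\ge-6$ and $455j+15\le461$, which no integer $j$ satisfies. This proves the claim.

\smallskip
{\it Claim 2: the linear function $\xi(x):=\ell_S(x)-q\re(x/\alpha)$ satisfies $\xi\le\sigma$.}
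If $x$ forms an angle of at least $30^\circ$ with $\alpha$, it is more than $8^\circ$ away from $S$. Then $\min\{h(x),h'(x)\}\le-|x|/10$, and so
\begin{equation}\label{far}
N(x)\ge\ell_S(x)+100\,|x/\alpha| .
\end{equation}
For all other $x$ we have $\xi(x)\le\ell_S(x)$. Hence $\xi\le N$.

Consider a reduced cycle of period $\lambda=\alpha z$, with $z\in\Ei$. We check that $W\ge\xi(\lambda)$. This is trivial for $z=0$, and it is Claim 1 for $z=1$. If $\re z\ge2$, it follows from Lemma \ref{cycles}(a), because $2n_c+n_f\le2q$. Every other $z$ has $|\arg z|\ge30^\circ$. Since the cycle has at most $8$ contacts, \eqref{far} then gives
\[
W\ge N(\lambda)-8\ge\ell_S(\lambda)+100|z|-8\ge\xi(\lambda).
\]
By Theorem \ref{main}, $\xi\le\sigma$. In particular $\sigma(\alpha)\ge N(\alpha)-q$.
\end{proof}

\end{document}
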